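# A pigeonhole proof of the complexity of path queries with arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaliszyn, Otop and Wieczorek proved that evaluating OPRA graph queries is NL-complete in data complexity, and PSPACE-complete in combined complexity at bounded depth. We give an elementary proof. A rounding argument finds, in any long walk, a family of cycles that can be either deleted or doubled without violating the arithmetical constraints. This one fact handles satisfiability, finite optima and unbounded optima. It replaces linear path schemes and the structure theory of linear Diophantine systems.

## 1. Introduction

OPRA queries combine regular conditions on tuples of paths, linear inequalities between sums along paths, and nested definitions that can minimise or maximise such sums. Section 2 gives the definitions. The main theorem of [9] is the following.

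**Theorem** ([9, Section 8]). *Let database labels be written in unary.*

1. *OPRA query evaluation is NL-complete in data complexity.*
2. *For every fixed $s$, evaluation of OPRA queries of depth at most $s$ is PSPACE-complete in combined complexity.*

**Previous work.** The only proof I know is that of [9], which extends [10]. It reduces satisfiability to reachability in integer vector addition systems and applies a theorem of Blondin et al. [3]. For minima and maxima it must reopen the proof of that theorem. It covers all walks by short linear path schemes and attaches a Diophantine system to each scheme. It then writes each solution set as $B+\operatorname{cone}(P)$, with norm bounds of the kind proved by Pottier [13], and inspects the generators to detect unboundedness.

Other routes to the satisfiability step use structure theorems for Parikh images. Barceló et al. [1] use that of Kopczyński and To [7]. The recent run-length bound of Bizière et al. [2, Lemma 2], for a more general counter model, uses one for one-counter automata.

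**What is new.** The contribution is a proof of the whole theorem in which this machinery is replaced by two pigeonhole arguments, Lemmas 1 and 2, both proved from scratch. We never describe the set of all solutions, and we use no determinants, linear programming or Steinitz lemma. Unboundedness becomes a single satisfiability test. Both upper bounds follow from one space estimate, $(\dagger)$ in Section 5. The proof also treats infinite labels and the growth of values under multiplication explicitly.

We use three textbook results:

- Directed reachability is NL-complete, and its complement is in NL (Immerman [6], Szelepcsényi [16]).
- NPSPACE = PSPACE (Savitch [15]).
- Deciding whether a list of deterministic finite automata accept a common word is PSPACE-hard (Kozen [8]).

The Immerman–Szelepcsényi theorem is also used in [9]. It cannot be avoided, because OPRA expresses non-reachability.

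**Credit for ingredients.** The statement of Lemma 1 is known with a better bound, obtained from the Steinitz lemma [12]. We can afford an exponent quadratic in the dimension, and then plain rounding suffices. A similar even spreading of multiplicities appears in [5]. Cutting cycles while preserving the visited vertices goes back to Parikh [11] and Rackoff [14], and is also the first step in [3]. Exchanging a zero-sum part of an optimal solution is familiar from integer programming [4]. The product construction and the on-demand evaluation of labellings follow [1, 9].

## 2. The language

A *database* is a finite set $V$ of nodes, including a padding node $\square$, with labellings $\lambda:V^k\to\mathbb Z\cup\{\pm\infty\}$ of arities $k\ge0$. A *path* $p$ is a finite sequence of nodes. We write $p[i]$ for its $i$-th node, and put $p[i]=\square$ when $i$ is out of range. A node variable may be used as a path of length one.

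A *PRA query* is a conjunction of constraints of three kinds. Some variables are free and the others are existentially quantified.

- A **path constraint** $x\to^\pi_E y$ says that $\pi$ starts at $x$, ends at $y$, and has $E\ne0$ on all pairs of consecutive nodes.
- A **regular constraint** on $\pi_1,\dots,\pi_k$ is a regular expression whose letters are tests. A test is $\top$ or a conjunction of comparisons between constants and labels of tuples of the nodes $\pi_j[i-1],\pi_j[i],\pi_j[i+1]$. The constraint holds if the expression generates a word of length $\max_j|\pi_j|$ whose $i$-th test is true at position $i$, for every $i$.
- An **arithmetical constraint** is $\sum_j c_j\Lambda_j\le b$. The $c_j$ are integers, $b$ is an integer or a nullary labelling, and each $\Lambda_j$ is an *atom*
$$\lambda[\pi_1,\dots,\pi_k]=\sum_{i=1}^{\max_l|\pi_l|}\lambda(\pi_1[i],\dots,\pi_k[i]).$$

An *OPRA query* has the form
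$$\texttt{LET }\ \lambda_1(\vec x_1):=t_1,\ \dots,\ \lambda_m(\vec x_m):=t_m\ \texttt{ IN }\ \Phi,$$
where $\Phi$ is a PRA query and each definition may use earlier ones. The *terms* $t_i$ are built from:

- constants, labels $\lambda(\vec y)$ and equality tests $y=y'$;
- the truth value $[Q(\vec y)]$ of an OPRA subquery;
- $\min_{\lambda,\pi}Q(\vec y,\pi)$ and $\max_{\lambda,\pi}Q(\vec y,\pi)$, the infimum and supremum of $\lambda[\pi]$ over the paths satisfying an OPRA subquery;
- function applications $f(t_1,\dots,t_k)$;
- aggregates $f(\{t(x):t'(x,\vec y)\})$, which apply $f$ to the list of values $t(v)$ over the nodes $v$ with $t'(v,\vec y)=1$.

PRA queries have *depth* $0$. A query has depth at most $s>0$ if its subqueries have depth at most $s-1$ and the relation "$t_i$ refers to $\lambda_j$" has no path longer than $s$.

The evaluation problem asks whether a query holds in a database for given values of its free variables. Let $q\ge2$ bound the size of the query, whose constants may be binary. Let $n\ge2$ bound the size of the rest of the input, including the given paths. A value *has $\beta$ bits* if it is infinite or has absolute value below $2^\beta$. Database labels have $O(\log n)$ bits. We take $0\cdot(\pm\infty)=0$ and let $\infty+(-\infty)$ be either fixed infinity; [9] leaves these unspecified.

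**Functions.** The functions $f$ come from a fixed set containing $+,-,\cdot,\le$, Min, Max, Count and Sum. We need only two properties. On $k$ arguments of $\beta$ bits:

- each $f$ is computable in space $O(\beta+\log(k+2))$;
- each $f$ other than binary multiplication returns $\beta+O(\log(k+2))$ bits.

This covers the optional extra functions of [9], which are charged space $\beta+\log k+O(1)$ in [9, Section 8.2]. The closing remark discusses a looser convention.

**Nondeterministic procedures.** As in [9], a nondeterministic procedure *computes* a value if some run succeeds and every successful run returns that value. Such procedures call one another like deterministic ones: a failed call makes the caller fail, and space adds up along the call stack. We use the Immerman–Szelepcsényi theorem in this form:

> $(*)$ In a digraph whose vertices are $r$-bit strings, whether a final vertex is reachable from an initial vertex can be computed in space $O(r)$, plus calls that test for edges and for initial and final vertices.

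Indeed, add a single source and sink, guess the answer, and run the NL machine for reachability or for its complement. Recompute each bit of the adjacency matrix when the machine reads it.

## 3. Short optimal walks

**Lemma 1.** *Let $R,d\ge1$. Every multiset of more than $(2R+1)^{d(d+2)}$ vectors from $\{-R,\dots,R\}^d$ with sum zero splits into two nonempty multisets with sum zero.*

*Proof.* There are $T=(2R+1)^d$ possible vectors. Let $x_v$ be the multiplicity of $v$. The largest multiplicity $m$ satisfies
$$m>(2R+1)^{d(d+1)}\ge(2RT+1)^d.$$
For $0\le j<m$, let $X_j$ consist of $\lfloor jx_v/m\rfloor$ copies of each $v$. Without rounding, its sum would be zero. Rounding changes each of the $T$ multiplicities by less than one, so the sum of $X_j$ lies in $\{-RT,\dots,RT\}^d$.

Hence two of these multisets, $X_i\subseteq X_j$ with $i<j$, have the same sum. Their difference has sum zero. It contains exactly $j-i$ of the $m$ copies of a most frequent vector, so it is nonempty and proper. ∎

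An *$(N,d)$-network*, for $N\ge3$ and $d\ge1$, is a digraph with at most $N$ vertices, some initial and some final. Each edge has a *weight* $w(e)\in\mathbb Z^d$ and a *cost* $c(e)\in\mathbb Z$, and there is a *budget* $b\in\mathbb Z^d$. All these numbers have absolute value at most $N$. Weights and costs add along walks.

A walk $W$ is *feasible* if it leads from an initial to a final vertex and $w(W)\le b$ coordinatewise. Let $\mathrm{opt}\in\mathbb Z\cup\{\pm\infty\}$ be the infimum of the costs of feasible walks, and put
$$L=N^{4(d+1)^2}.$$

**Lemma 2.** *If $\mathrm{opt}$ is finite, it is attained by a feasible walk with at most $L$ edges.*

*Proof.* Costs are integers, so $\mathrm{opt}$ is attained. Let $W$ be a shortest feasible walk of cost $\mathrm{opt}$.

*Cut out cycles.* A walk with at least $N^2$ edges contains $N$ consecutive blocks of $N$ edges. At most $N-1$ edges enter a previously unvisited vertex, so some block has no such edge. That block repeats a vertex, and so contains a *cycle*, meaning a closed subwalk with between $1$ and $N$ edges. Deleting the cycle preserves the endpoints and the set of visited vertices.

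Repeating this turns $W$ into a walk $W_0$ with fewer than $N^2$ edges and a list of cycles $C_1,\dots,C_r$. Every $C_i$ starts at a vertex of $W_0$. We may therefore insert each $C_i$ into $W_0$ any number of times.

*Delete or double.* Form the multiset consisting of

- the vector $w(W_0)-b$;
- the vectors $w(C_1),\dots,w(C_r)$;
- standard unit vectors adding up to the slack $b-w(W)\ge0$.

Its sum is zero, and all entries have absolute value at most $N^3$. Suppose that $r\ge N^{4d(d+2)}$. Since $2N^3+1\le N^4$, Lemma 1 splits the multiset. Take the part that does not contain the first element. It cannot consist of unit vectors alone, so it gives a nonempty family $Z$ of cycles with
$$w(Z)=-u,\qquad 0\le u\le b-w(W).$$

Reinsert the cycles outside $Z$ once each, and those in $Z$ either zero times or twice. The two resulting walks have weights $w(W)+u$ and $w(W)-u$, so both are feasible. Their costs are $\mathrm{opt}-c(Z)$ and $\mathrm{opt}+c(Z)$, which forces $c(Z)=0$. The first walk is then optimal and shorter than $W$, a contradiction.

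Thus $W$ has fewer than $N^2+N\cdot N^{4d(d+2)}\le L$ edges. ∎

**Corollary 3.** *The value $\mathrm{opt}$ has $O(d^2\log N)$ bits. It can be computed in space $O(d^5\log N)$, plus calls to procedures describing the network.*

*Proof.* By Lemma 2, a finite optimum lies in $[-NL,NL]$.

Apply Lemma 2 with all costs set to zero. If a feasible walk exists, then there is one whose prefixes all have weight in $[-NL,NL]^d$. Feasibility is therefore reachability in the graph of pairs (vertex, weight so far), with weights restricted to this box. By $(*)$, it can be computed in space $O(d^3\log N)$.

For an integer $z$ with $|z|\le NL+1$, the statement $\mathrm{opt}\le z$ is feasibility in an $(NL+1,d+1)$-network: make the cost an extra weight coordinate with budget $z$. It can thus be tested in space $O(d^5\log N)$.

If no walk is feasible, return $+\infty$. If $\mathrm{opt}\le-NL-1$, return $-\infty$. Otherwise return the least $z\in[-NL,NL]$ with $\mathrm{opt}\le z$. ∎

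## 4. From queries to walks

**Lemma 4.** *Take a PRA query with values given for some of its variables, and an objective $0$, $\lambda[\pi]$ or $-\lambda[\pi]$. Suppose that all labels involved have $\beta$ bits, for a given $\beta\ge\log_2 n$. Then the infimum of the objective over all satisfying assignments has $q^{O(1)}\beta$ bits. It can be computed in space $q^{O(1)}\beta$, plus calls to the labellings.*

*Proof.* A *case* specifies the values of the remaining node variables and, for each atom, which of $\pm\infty$ occur among its summands. It takes $O(q\beta)$ bits. We loop through the cases and keep the least result, so fix one case.

The case determines which atoms are infinite, and their values. An arithmetical constraint with an infinite side is therefore either false, and we skip the case, or true, and we drop the constraint. After deleting atoms with coefficient zero, the remaining inequalities involve only finite sums. If the objective is infinite, its value is known, and we use objective $0$ to test whether the case is satisfiable.

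*All other requirements are regular.* Allow tests to mention fixed nodes and $\pm\infty$, and translate as follows.

| Requirement | Regular constraints |
|---|---|
| $\pi$ is the given path or node $v_1\cdots v_m$ | $\langle\pi[i]=v_1\rangle\cdots\langle\pi[i]=v_m\rangle$ |
| $u\to^\pi_E v$ | $\langle\pi[i]=u\rangle\langle\top\rangle^*$ and $\langle E(\pi[i],\pi[i+1])\ne0\rangle^*\langle\pi[i]=v\rangle$ |
| $\lambda[\vec\pi]$ has a summand $z\in\{\pm\infty\}$ | $\langle\top\rangle^*\langle\lambda(\vec\pi[i])=z\rangle\langle\top\rangle^*$ |
| $\lambda[\vec\pi]$ has no summand $z$ | $\langle\lambda(\vec\pi[i])\ne z\rangle^*$ |

Together with the original regular constraints, this gives $O(q)$ nondeterministic automata without $\varepsilon$-moves, each with $O(q+n)$ states. The automaton for a given path is read off the input. The others are built in space polynomial in $q$.

*The network.* Write the $k\le q$ paths as the rows of a table. Pad the rows with a fresh symbol $\bot$, which labellings read as $\square$. A vertex is a triple $(a,a',\sigma)$, where $a,a'\in(V\cup\{\bot\})^k$ are the previous and current columns and $\sigma$ lists a state of each automaton. It is initial if $a=\bot^k$ and all states are initial. It is final if $a'=\bot^k$ and all states are accepting.

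Call an automaton or atom *active* if at least one of its paths is not $\bot$ in $a'$. There is an edge $(a,a',\sigma)\to(a',a'',\sigma')$ when:

- $a'\ne\bot^k$, and every $\bot$ in $a'$ persists in $a''$;
- every active automaton takes a transition whose test holds on $a,a',a''$;
- every inactive automaton keeps its state.

On this edge an active atom contributes its summand at $a'$, and an inactive atom contributes $0$. The left sides of the remaining inequalities give the weight, their right sides give the budget, and the objective gives the cost. Infinite summands may be replaced by $0$ here, since the automata exclude them from the remaining atoms. If no inequality remains, add $0\le0$.

Walks from initial to final vertices spell, column by column, exactly the assignments satisfying all the regular constraints. The weight of such a walk is the vector of left sides, and its cost is the objective. So the required infimum is $\mathrm{opt}$.

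Vertices and numbers have $O(q^2\beta)$ bits. Hence we can take $\log N=O(q^2\beta)$ and $d\le q$. The description above can be evaluated in space $q^{O(1)}\beta$ with calls to the labellings. Apply Corollary 3. ∎

## 5. Proof of the theorem

Give database labellings *level* $0$. Give a defined labelling the least positive level that exceeds the levels of all labellings used in its defining term, including inside subqueries. The *height* $h$ of a query is the largest level in it. We prove:

$$\text{A query of height } h \text{ can be evaluated in nondeterministic space } q^{O(h+1)}\log n. \tag{$\dagger$}$$

**Sizes of values.** Suppose that labellings of level at most $j$ have $\beta_j\ge\log_2 n$ bits, starting from $\beta_0=O(\log n)$. View the defining term of a labelling of level $j+1$ as a tree, treating truth values, minima and maxima of subqueries as leaves.

By Lemma 4, every leaf has $q^{O(1)}\beta_j$ bits. A function application or aggregate needs at most the sum of the bit bounds of its children, plus $O(\log(n+q))$. This includes multiplication. The tree has at most $q$ nodes, so we can take $\beta_{j+1}=q^{O(1)}\beta_j$. Hence all terms have
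$$\beta=q^{O(h+1)}\log n$$
bits.

**Space.** Evaluate terms recursively, recomputing each value whenever it is needed.

- Constants, equality tests and database labels are immediate.
- For a defined label, evaluate its defining term.
- For a function application or aggregate, run the machine for $f$ and supply its arguments on demand. To find the $j$-th argument of an aggregate, scan $V$ with a counter.
- For a subquery or the main query, apply Lemma 4 to its PRA body. With objective $0$, the body holds exactly when the infimum is $0$. A minimum is the infimum of $\lambda[\pi]$, and a maximum is minus the infimum of $-\lambda[\pi]$.

Each recursive call passes to a proper subterm or to the definition of a labelling of lower level. So no occurrence of a term appears twice on the stack. There are at most $q+1$ frames, each of size $q^{O(1)}\beta$. This proves $(\dagger)$.

**Upper bound in (1).** For a fixed query, $q$ and $h$ are constants, and $(\dagger)$ gives NL.

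**Upper bound in (2).** It suffices to show that depth at most $s$ implies height at most some $H(s)$. Then $(\dagger)$ is polynomial for fixed $s$, and Savitch's theorem applies.

Take $H(0)=0$. The height is the length of a longest chain of defined labellings, each used in the definition of its predecessor. In such a chain, mark the labellings of the outermost `LET`. By scoping, each run of unmarked labellings lies inside one subquery, so it has length at most $H(s-1)$. If the run follows a marked labelling, this subquery is part of that labelling's definition. Hence each marked labelling refers to the next marked one, and there are at most $s+1$ of them. We may take
$$H(s)=s+1+(s+2)H(s-1).$$

**Lower bounds.** The fixed query $x\to^\pi_E y$, with $\pi$ quantified, expresses directed reachability and is NL-hard.

For PSPACE-hardness, take deterministic automata $A_1,\dots,A_k$ with disjoint state sets, whose letters are $2,3,\dots$. The database has a node for each transition, two nodes $u_j,v_j$ for each automaton, and $\square$. Let $\lambda$ label each transition by its letter, each $u_j$ and $v_j$ by $1$, and $\square$ by $0$. Let $E$ connect:

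- each transition to those that can follow it;
- $u_j$ to the transitions leaving the initial state of $A_j$;
- the transitions entering an accepting state of $A_j$ to $v_j$;
- $u_j$ to $v_j$, if $A_j$ accepts the empty word.

The $E$-paths from $u_j$ to $v_j$ spell exactly the words $1w1$ with $w$ accepted by $A_j$. So the depth-zero query
$$\bigwedge_{j=1}^k x_j\to^{\pi_j}_E y_j\ \wedge\ \bigwedge_{j=2}^k\big\langle\lambda(\pi_1[i])=\lambda(\pi_j[i])\big\rangle^*,$$
with all paths quantified, holds at $x_j=u_j$, $y_j=v_j$ exactly when the automata accept a common word. The construction takes polynomial time, and Kozen's theorem completes the proof. ∎

**Remark on extra functions.** The informal wording of [9, Section 3.3] could be read as allowing extra functions to return $O(\beta+\log(k+2))$ bits. Our proof of (1) covers this reading too, since a fixed query then multiplies the bit bound by only a constant.

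Statement (2) would be false under this reading. Nesting a squaring function $m$ times produces $y=2^{2^m}$ from a term of size $O(m)$. A further function $f(x,y)$ could then spend space $2^m$ on an $m$-bit constant $x$. For a suitable $f$, a language in $\mathrm{DSPACE}(2^m)\setminus\mathrm{PSPACE}$ would reduce to evaluating depth-one queries. A growth restriction, such as the one in Section 2 or the one used in the proof in [9], is therefore necessary.

## References

1. P. Barceló, L. Libkin, A. W. Lin, P. T. Wood. Expressive languages for path queries over graph-structured data. *ACM Trans. Database Syst.* 37(4), 2012.
2. C. Bizière, W. Czerwiński, R. Guttenberg, J. Leroux, V. Michielini, Ł. Orlikowski, A. Puch, H. Sinclair-Banks. Reachability in VASS extended with integer counters. *LICS* 2026. arXiv:2603.05221.
3. M. Blondin, A. Finkel, S. Göller, C. Haase, P. McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. *LICS* 2015. arXiv:1412.4259.
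4. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms* 16(1), 2020. arXiv:1707.00481.
5. C. Enea, P. Habermehl, O. Inverso, G. Parlato. On the path-width of integer linear programming. *GandALF* 2014. arXiv:1408.5958.
6. N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17(5), 1988.
7. E. Kopczyński, A. W. To. Parikh images of grammars: complexity and applications. *LICS* 2010.
8. D. Kozen. Lower bounds for natural proof systems. *FOCS* 1977.
9. J. Michaliszyn, J. Otop, P. Wieczorek. Modular path queries with arithmetic. *Log. Methods Comput. Sci.* 17(3):27, 2021. arXiv:2002.04460.
10. J. Michaliszyn, J. Otop, P. Wieczorek. Querying best paths in graph databases. *FSTTCS* 2017. arXiv:1710.04419.
11. R. Parikh. On context-free languages. *J. ACM* 13(4), 1966.
12. A. Plagne, S. Tringali. The Davenport constant of a box. *Acta Arith.* 171, 2015. arXiv:1405.4363.
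13. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. *RTA* 1991.
14. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoret. Comput. Sci.* 6, 1978.
15. W. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4(2), 1970.
16. R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Inform.* 26, 1988.
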